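\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Normal Subgroups, Orders, and Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A real linear group that satisfies a law is virtually solvable. In \cite{navas}, Navas
proved the analogous statement for real-analytic diffeomorphisms of the interval, and
asked what remains of it for homeomorphisms. Recall that a countable group embeds into
$\mathrm{Homeo}_+(\R)$ exactly when it is left-orderable.

\medskip
\noindent{\bf Question (i).} Is a left-orderable group satisfying a law virtually solvable?
\medskip

He expected counterexamples, and suggested a way to look for non-amenable ones. Whatever
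the group $F/N$ may be, with $F$ free, its extension $F/[N,N]$ is torsion-free, and it
satisfies a law if $F/N$ does. Free Burnside groups of large odd exponent are non-amenable
\cite{adyan}, which leads to the next

\medskip
\noindent{\bf Question (ii).} Is $F/[N,N]$ left-orderable when $F/N$ is such a Burnside group?
\medskip

Two general theorems restrict groups of this kind. A left-orderable group is locally
indicable if it contains no free subsemigroup of rank two (Longobardi, Maj and Rhemtulla
\cite{LMR}), and also if it is amenable (Witte Morris \cite{morris}). Neither theorem can be
applied layer by layer to an extension, since quotients of left-orderable groups need not
be left-orderable. The main purpose of this work is to supply the missing control on
quotients. We determine exactly which groups are quotients of left-orderable groups by
solvable normal subgroups. We then show that, for laws obtained by stacking semigroup laws,
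Question (i) has a negative answer even for bi-orderable groups, but becomes true once
``virtually solvable'' is replaced by ``elementary amenable''.

We also deal with the verbal properties introduced in \cite{navas}. Let $W(a,b)$ be a
reduced word in which exponents of both signs occur. A left-order is a {\em $W$-order} if
$W(f,g)\succ id$ whenever $f\succ id$ and $g\succ id$. Bi-invariant and Conradian orders
are of this form, and they only exist on locally indicable groups.

\medskip
\noindent{\bf Question (iii).} Do $W$-orders lead to classes beyond these two?
\medskip

We do not settle whether {\em every} left-orderable group with a law is amenable; the end
of Section 2 explains why this is likely to be hard. Nor do we address the Tits alternative
for real-analytic diffeomorphisms.

\section{Some results}

All actions are by orientation-preserving homeomorphisms. A {\em semigroup law} is a law
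$u=v$, where $u,v$ are distinct positive words. Abelian groups, nilpotent groups and groups
of finite exponent satisfy such laws. We denote by $\mathcal S$ the class of groups having
a finite subnormal series each of whose factors satisfies a semigroup law. This class is
closed under subgroups, quotients and extensions, and each of its members satisfies a law.
It contains all solvable groups and the groups in Question (ii).

\medskip
\noindent{\bf (a) Orderable groups satisfying laws.}

\medskip
\noindent{\bf Theorem A.} {\em Let $\Gamma$ be a left-orderable group with a finite
subnormal series whose factors satisfy semigroup laws. Then each factor is an extension of
a nilpotent group by a locally finite group of finite exponent. In particular, every
left-orderable group in $\mathcal S$ is elementary amenable.}
\medskip

For a series of length one, this follows from \cite{LMR} and the work of Burns,
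Macedo\'nska and Medvedev \cite{BMM}. Amenability cannot be improved to virtual solvability:

\medskip
\noindent{\bf Theorem B.} {\em There is a two-generated, bi-orderable group in $\mathcal S$
that is not virtually solvable. It satisfies the law
$\big[[c_1^5,c_2^5],[c_3^5,c_4^5]\big]=id$, where $c_i=[x_i,y_i]$.}
\medskip

The example combines three classical tools: non-solvable groups of exponent $5$
\cite{BMW}, Smirnov's method for ordering $F/[N,N]$ \cite{smirnov}, and the wreath product
embedding of \cite{NN}. The first and the third are used in a similar way by de Cornulier
and Mann \cite{CM} for residually finite groups.

\medskip
\noindent{\bf (b) Normal subgroups.} The dynamical half of Theorem A is a relative version
of the theorems of \cite{LMR} and \cite{morris}.

\medskip
\noindent{\bf Theorem C.} {\em Let $H$ be a finitely generated group acting nontrivially on
the line. Let $1=K_0\le\dots\le K_r=K$ be normal subgroups of $H$ such that each
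$K_{i+1}/K_i$ is amenable or contains no free subsemigroup of rank two. Then at least one
of the following holds:

\noindent -- $H$ surjects onto $\Z$;

\noindent -- $H$ has an action on the line, without global fixed points, in which $K$ acts
either trivially or as the group of integer translations, the latter commuting with $H$.

\noindent In particular, either $H$ surjects onto $\Z$ or $H/K$ acts on the circle with
infinite image.}
\medskip

Taking $K=H$ gives back both theorems. It also shows that a left-orderable group built from
finitely many normal layers of these two kinds is locally indicable. Closely related
statements for solvable groups are due to Brum, Matte Bon, Rivas and Triestino \cite{BMRT}.

Together with an algebraic lifting argument, Theorem C yields an exact criterion.

\medskip
\noindent{\bf Theorem D.} {\em For any group $Q=F/N$, with $F$ free, the following are
equivalent:

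\noindent {\rm (1)} $Q$ is the quotient of a left-orderable group by a normal subgroup that
belongs to $\mathcal S$;

\noindent {\rm (2)} every nontrivial finitely generated subgroup of $Q$ acts nontrivially on
the circle;

\noindent {\rm (3)} $F/[N,N]$ is left-orderable.

\noindent The equivalence also holds if ``left-orderable'' is replaced by ``locally
indicable'', and {\rm (2)} by

\noindent {\rm (2$'$)} $Q$ has no nontrivial finitely generated perfect subgroup.}
\medskip

For finite $Q$, the criterion says that $F/[N,N]$ is left-orderable if and only if $Q$ is
solvable; this case goes back to Farkas' work on Bieberbach groups \cite{farkas}. The
answer to Question (ii) is negative, and no other solvable kernel would do better (see
Corollary \ref{burnside}).

\medskip
\noindent{\bf (c) Verbal properties.} Our answer to Question (iii) is that verbal
properties do not force local indicability.

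\medskip
\noindent{\bf Theorem E.} {\em Let $\Lambda$ be a cocompact Fuchsian group, and let
$\widetilde\Lambda\subset\widetilde{\mathrm{PSL}}(2,\R)$ be its lift acting on the line.
For a suitable $N\geq1$, put $U=(ab)^N$, $V=(ba)^N$ and
$$W=U\,V\,U^{-1}\,V\,U\,V^{-1}\,U\,V.$$
Then for all $f,g\in\widetilde\Lambda$ and $x\in\R$, the inequalities $f(x)>x$ and $g(x)>x$
imply $W(f,g)(x)>x$.}
\medskip

The word $W$ is reduced as written. Any point $x$ with trivial stabilizer defines a
$W$-order, by declaring $f\succ id$ when $f(x)>x$. For the $(2,3,7)$ triangle group,
$\widetilde\Lambda$ is Thurston's example \cite{thurston}, which is finitely generated and
has no nontrivial homomorphism to $\R$.

We close with the natural replacement for Question (i).

\medskip
\noindent{\bf Question.} Is every left-orderable group satisfying a law amenable?
\medskip

By Theorem D, every residually solvable group with a law is a quotient of a left-orderable
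group with a law. An affirmative answer would thus imply that residually-$p$ groups with a
law are amenable. This is a case of a question of \cite{CM}, and it contains the restricted
Burnside problem for prime-power exponents.

The proofs go from the last theorem to the first.

\section{A Verbal Property of Fuchsian Groups}

\subsection{Uniform ping-pong}

\begin{lem}\label{schottky}
{\em For all large $N$, depending only on $\Lambda$, the following holds. If
$\gamma,\delta\in\Lambda$ are hyperbolic, have the same translation length, and have no
common fixed point, then there are pairwise disjoint closed arcs
$A_\gamma,R_\gamma,A_\delta,R_\delta$ around their attracting and repelling points such
that $\gamma^N$ maps the complement of $R_\gamma$ into $A_\gamma$, and $\delta^N$ maps the
complement of $R_\delta$ into $A_\delta$.}
\end{lem}

\noindent{\bf Proof.} Let $\ell$ be the common length; it is bounded below in terms of
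$\Lambda$. Choose a coordinate in which $\gamma(z)=e^{\ell}z$ and the repelling and
attracting points $p,q$ of $\delta$ satisfy $|pq|=1$. A matrix computation gives
$$\big|\mathrm{tr}[\gamma,\delta]-2\big|=\frac{(2\sinh(\ell/2))^4}{(p-q)^2}.$$
The traces of $\Lambda$ form a discrete set, so this nonzero number is bounded below. Hence
$|p|$ and $|q|$ lie in $[1/M,M]$, where $M=Ce^{\ell}$ and $C$ depends only on $\Lambda$.
For large $N$ we have $\rho:=e^{N\ell/2}>3M$, whatever $\ell$ is. Put
$\varphi(z)=|p|^{-1}(z-p)/(z-q)$ and
$$R_\gamma=\{|z|\le1/\rho\},\quad A_\gamma=\{|z|\ge\rho\},\quad
R_\delta=\{|\varphi|\le1/\rho\},\quad A_\delta=\{|\varphi|\ge\rho\}.$$
These arcs have the required mapping properties. On $R_\gamma\cup A_\gamma$ we have
$1/(3M)\le|\varphi|\le3M$, so they are disjoint. $\hfill\square$

\subsection{A proof of Theorem E}

Take $N$ as in the Lemma and divisible by $2m$, where $m$ is a common multiple of the
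orders of the torsion elements of $\Lambda$. Let $f,g$ move $x$ to the right. The elements
$u=(fg)^N$ and $v=(gf)^N$ are conjugate and also move $x$ to the right. Their common
translation number $\tau$ is either $0$ or an integer $\ge2$. The word $W(f,g)$ applies,
in this order,
$$v,\quad u,\quad v^{-1},\quad u,\quad v,\quad u^{-1},\quad v,\quad u.$$

If $\tau\ge2$, each positive letter displaces every point by more than $\tau-1$, and each
negative letter by more than $-\tau-1$. The total displacement exceeds $4\tau-8\ge0$.

If $\tau=0$, then $u,v$ are the lifts with fixed points of hyperbolic elements. If these
share a fixed point, then discreteness and equality of lengths give $v=u^{\pm1}$. Hence
$v=u$ and $W(f,g)=u^4$, which moves $x$ to the right. Otherwise, lift the arcs of Lemma
\ref{schottky}. Let $(r_u,a_u)$ and $(r_v,a_v)$ be the intervals between consecutive fixed
points of $u$ and $v$ that contain $x$. Denote by $R_u,A_u,R_v,A_v$ the lifted arcs
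containing $r_u,a_u,r_v,a_v$.

The point $v(x)$ lies to the right of $R_u$. This is clear unless $x\in R_u$, in which case
$v(x)\in A_v$. Therefore $uv(x)\ge z$ for some $z\in A_u$. By monotonicity, it is enough to
follow $z$ under the remaining six letters. There are two configurations.

\smallskip
\noindent -- {\em Suppose $a_u<r_v+1$ and $a_v<r_u+1$.} Then the arcs come along the line in
pairs, two repelling ones followed by two attracting ones. Number these pairs consecutively.
Let $\varepsilon$ be the sign of $a_u-a_v$, and $\eta$ that of $r_v-r_u$. The letters
$v^{-1},u,v,u^{-1},v,u$ change the number of the pair containing our point by
$$\varepsilon,\quad\eta,\quad0,\quad-\varepsilon,\quad-\eta,\quad0.$$
So the last letter $u$ is applied to a point of $A_v$, and the result lies in $A_u$. If
$a_u<a_v$, the result is larger than $a_u$. If $a_v<a_u$, it is larger than $a_v$. Either
way it is larger than $x$.

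\smallskip
\noindent -- {\em Suppose $a_v>r_u+1$ or $a_u>r_v+1$.} Then the integer translates of the
arcs appear in the periodic order $R_v,A_u,R_u,A_v$. Number the arcs consecutively. The six
letters change the number by $-1,1,2,-1,1,2$. The result lies in $A_u+1$, hence to the
right of $x$. $\hfill\square$

\section{Normal Subgroups of Groups Acting on the Line}

\subsection{Normal subgroups without resilient pairs}

Two homeomorphisms $f,g$ form a {\em resilient pair} if they map a compact interval $I$ into
its interior, with $f(I)$ entirely to the left of $g(I)$. They then generate a free
semigroup. We will use two standard facts; see \cite{book,DNR}.

\smallskip
\noindent{\bf (F1)} If a finitely generated group acts on $\R$ without global fixed points
and does not surject onto $\Z$, then the action is semiconjugate to a minimal one by a
continuous, nondecreasing map.

\smallskip
\noindent{\bf (F2)} A finitely generated group acting on $\R$ without resilient pairs
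preserves a nonzero Radon measure $\nu$. Each of its elements that has a fixed point fixes
the support of $\nu$ pointwise.
\smallskip

In \cite[Proposition 2.2.45]{book}, (F2) is stated for groups without crossed elements. This
covers our formulation. Indeed, suppose that $f$ attracts $(a,b)$ to its fixed point $a$ and
that $g(a)\in(a,b)$. Choose $c\in(g(a),b)$ and put $\alpha=f^n$, $\beta=gf^n$. For large $n$,
the elements $\beta\alpha$ and $\beta^2$ form a resilient pair on $[a,c]$.

\begin{prop}\label{step}
{\em Let $H$ be a finitely generated group that acts minimally on $\R$ and does not surject
onto $\Z$. Let $A$ be a normal subgroup acting without resilient pairs. Then either $H/A$
acts nontrivially on the line, or the image of $A$ is infinite cyclic, acts freely, and is
central in the image of $H$.}
\end{prop}

\noindent{\bf Proof.} Let $A^0$ be the set of elements of $A$ that have a fixed point. By
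(F2), any finitely many of them have a common fixed point. Thus $A^0$ is a subgroup, and it
is normal in $H$.

Assume first that $A^0=A$. Enumerate $A$, and choose $p_n$ fixed by its first $n$ elements.
Fix a nonprincipal ultrafilter on $\mathbb N$, and write $g\preceq h$ if
$g(p_n)\le h(p_n)$ for almost all $n$. This is a left-invariant total preorder on $H$. The
elements equivalent to the identity form a subgroup $C$ containing $A$. We have $C\ne H$,
since the finitely many generators of $H$ cannot all fix the same $p_n$. So $H$ acts
nontrivially on the totally ordered set $H/C$, and the normal subgroup $A$ acts trivially
there. Hence $H/A$ has a nontrivial left-orderable quotient, and so acts nontrivially on
the line.

Assume now that some $t\in A$ satisfies $t(x)>x$ for all $x$. If $L\le A^0$ is finitely
generated, apply (F2) to $\langle L,t\rangle$. The support of the measure is $t$-invariant,
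so $L$ fixes a point of $[0,t(0)]$. By compactness, so does $A^0$. The fixed set of $A^0$ is
closed and $H$-invariant, hence it is the whole line. The image $\bar A$ of $A$ therefore
acts freely.

By H\"older's theorem, there is an order-preserving embedding $\tau\colon\bar A\to\R$.
Conjugation by $h\in H$ preserves the order, so it multiplies $\tau$ by a positive number.
This defines a homomorphism from $H$ to $\R_{>0}$, which has to be trivial. Thus $\bar A$ is
central.

It remains to exclude that $\tau(\bar A)$ is dense. In that case
$\phi(x)=\sup\{\tau(a):a(0)\le x\}$ is, up to an additive constant, the only nondecreasing
function satisfying $\phi\circ a=\phi+\tau(a)$ for all $a\in\bar A$. For $h\in H$, the
function $\phi\circ h$ has the same property, so $\phi\circ h=\phi+c(h)$. Then
$c\colon H\to\R$ is a nonzero homomorphism, a contradiction. $\hfill\square$

\subsection{Amenable normal subgroups}

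The next lemma uses Witte Morris' recurrence argument \cite{morris}. The new point is that
recurrence under a normal subgroup gives information at every point of the orbit.

\begin{lem}\label{amenable}
{\em Let $H$ be a nontrivial, finitely generated, left-orderable group that does not surject
onto $\Z$, and let $A$ be an amenable normal subgroup. Then $H$ has a minimal action on $\R$
in which $A$ has no resilient pair.}
\end{lem}

\noindent{\bf Proof.} The group $A$ acts by right multiplication on the compact space of
left-orders of $H$, and preserves a probability measure. By Poincar\'e recurrence, almost
every order $\prec$ has the following property:
\begin{equation}\label{rec}
\mbox{if }k\in A\mbox{ and }h\prec h',\mbox{ then }hk^n\prec h'k^n
\mbox{ for infinitely many }n>0.
\end{equation}
Fix such an order, and apply (F1) to its dynamical realization. We get a minimal action,
together with an equivariant nondecreasing map $\pi\colon H\to\R$ whose image is dense.

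Suppose that $f,g\in A$ form a resilient pair on $I$, and choose $h\in H$ with
$\pi(h)\in f(I)$. Since $\pi(gfh)\in g(I)$, we have $h\prec gfh$. Apply (\ref{rec}) with
$k=h^{-1}gh$, which lies in $A$ by normality. It gives $g^nh\prec gfg^nh$ for infinitely many
$n$. However, for $n\ge2$ we have $\pi(g^nh)\in g^2(I)$ and $\pi(gfg^nh)\in gf(I)$, and the
second interval lies to the left of the first. This is a contradiction. $\hfill\square$

\subsection{A proof of Theorem C}

Both amenability and the absence of free subsemigroups pass to quotients and to central
extensions. Only the last of these claims needs a comment. Two elements of a group without
free subsemigroups satisfy a relation $u=v$ between positive words, which can be chosen to
begin with different letters. Their lifts to a central extension then satisfy the nontrivial
relation $uv=vu$.

Assume that $H$ does not surject onto $\Z$. We construct inductively actions $\rho_i$ of $H$
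on $\R$, without global fixed points, such that $\rho_i(K_i)$ is either trivial or a central
infinite cyclic group acting freely. To get $\rho_0$, restrict the given action to a
component of the complement of its global fixed points.

Given $\rho_i$, the group $A=\rho_i(K_{i+1})$ is a central extension of a quotient of
$K_{i+1}/K_i$. So it is amenable or has no free subsemigroup. Lemma \ref{amenable} in the
first case, and (F1) in the second, provide a minimal action of $\rho_i(H)$ in which $A$ has
no resilient pair. Proposition \ref{step} then provides $\rho_{i+1}$, after restricting to an
interval if necessary.

Up to conjugacy, $\rho_r$ is the action we want. If $\rho_r(K)$ is trivial, then $H/K$ acts
with infinite image on $\R\cup\{\infty\}$. Otherwise $H/K$ acts on $\R/\Z$. The image is again
infinite, for if not, $\rho_r(H)$ would be torsion-free and virtually cyclic, hence
isomorphic to $\Z$. $\hfill\square$

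\section{Orderable Groups Satisfying Laws}

\subsection{Lifting perfect subgroups}

Theorem C is of no use for a group that surjects onto $\Z$, as $F/[N,N]$ always does. We
will apply it instead to well-chosen subgroups. We need three known results.

\smallskip
\noindent{\bf (F3)} The order of a $d$-generated solvable group of exponent dividing $e$ is
bounded in terms of $d$ and $e$ (Hall and Higman \cite{HH}, Zelmanov \cite{zelmanov}).

\smallskip
\noindent{\bf (F4)} If a finitely generated group has no free subsemigroup of rank two, then
all the terms of its derived series are finitely generated \cite{LMR}.

\smallskip
\noindent{\bf (F5)} For every semigroup law there are $c,e$ such that each solvable group
satisfying it is an extension of a nilpotent group of class at most $c$ by a group of
exponent dividing $e$ \cite{BMM}.

\begin{lem}\label{radical}
{\em If $K$ satisfies a semigroup law, then it has a characteristic subgroup $R$ such that:

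\noindent -- $R$ is a directed union of finitely generated perfect subgroups;

\noindent -- $K/R$ is locally solvable, and is an extension of a nilpotent group by a group
of finite exponent.}
\end{lem}

\noindent{\bf Proof.} Let $L\le K$ be finitely generated. By (F3) and (F5), the solvable
quotients of $L$ have bounded derived length. So the derived series of $L$ stabilizes at a
perfect subgroup $L^\infty$, which is finitely generated by (F4). Let $R$ be the union of the
groups $L^\infty$. Every finitely generated subgroup of $K/R$ is solvable. By (F5), $K/R$
satisfies the laws that define the extensions of groups of class at most $c$ by groups of
exponent dividing $e$. $\hfill\square$

\begin{prop}\label{lift}
{\em Let $K\in\mathcal S$ be a normal subgroup of a group $G$. Then every finitely generated
perfect subgroup $Q$ of $G/K$ is the image of a finitely generated perfect subgroup of $G$.}
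\end{prop}

\noindent{\bf Proof.} Taking successive verbal subgroups for the given laws, we see that $K$
has a finite {\em characteristic} series whose factors satisfy semigroup laws. We refine it
using Lemma \ref{radical}, and lift $Q$ through one factor at a time. This leaves three cases.
In each of them, we start with a finitely generated $H\le G$ that maps onto $Q$, and put
$A=H\cap K$. Since $Q$ is perfect, every term of the derived series of $H$ maps onto $Q$.

\smallskip
\noindent -- {\em $K$ has finite exponent.} Every solvable quotient of $H$ is a quotient of
$A$, so by (F3) it has bounded order. The derived series of $H$ thus stabilizes at a perfect
subgroup of finite index, which is the desired lift.

\smallskip
\noindent -- {\em $K$ is a directed union of finitely generated perfect groups.} Write
generators of $H$ as $h_ia_i$, with $h_i\in H'$ and $a_i\in A$. Choose a finitely generated
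perfect $P\le K$ containing all the $a_i$. Then $\langle H,P\rangle$ is finitely generated
and perfect, and it maps onto $Q$.

\smallskip
\noindent -- {\em $K$ is abelian.} We show that $H'$ is a suitable lift. View $A$ as a module
over $\Z Q$, and let $J$ be the augmentation ideal. As $J/J^2\cong Q/Q'$, we have $J=J^2$.
Hence
$$[A,H]=JA=J^2A=\big[[A,H],H'\big]\subset H''.$$
Since $H=H'A$, this gives $H'\subset H''[A,H]=H''$. So $H'$ is perfect.

To see that it is finitely generated, write generators of $H$ as $h_ia_i$ as above. Let $B$ be
the submodule generated by the $a_i$, and let $L\le H'$ be generated by all the $h_i$ and
$[h_j,a_i]$. Then $L$ maps onto $Q$, so $L\cap A$ is a submodule, and $H=LB$. The elements
$h_j-1$ generate $J$ as a left ideal. Therefore $L$ contains $\sum_iJa_i=JB=[B,H]$. It follows
that $L$ is normal in $H$ with abelian quotient, so $L=H'$. $\hfill\square$

\subsection{Proofs of Theorems D and A}

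\noindent{\bf Proof of Theorem D.} Clearly (3) implies (1), in both versions.

Assume (1), with $Q=\Gamma/K$, and let $Q_1\le Q$ be nontrivial and finitely generated. If
$Q_1$ is not perfect, it acts nontrivially by rotations. If it is perfect, Proposition
\ref{lift} lifts it to a finitely generated perfect $H\le\Gamma$. This is impossible when
$\Gamma$ is locally indicable, which proves (2$'$) in that case. In general, $H$ acts
faithfully on the line. The group $H\cap K$ has a characteristic series whose factors satisfy
semigroup laws, so Theorem C applies. It shows that $Q_1=H/(H\cap K)$ acts nontrivially on the
circle. This is (2).

Assume (2). By the Burns--Hale theorem \cite{BH}, a group is left-orderable if each of its
nontrivial finitely generated subgroups has a nontrivial left-orderable quotient. Let $H$ be
such a subgroup of $F/[N,N]$, with image $Q_1$ in $Q$. If $Q_1$ is trivial, then $H$ is free
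abelian. Otherwise, choose a nontrivial action of $Q_1$ on the circle. The preimage $F_1$ of
$Q_1$ in $F$ is free, so the action lifts to an action of $F_1$ on the line. Here $N$ acts by
integer translations, so $[N,N]$ acts trivially. We get an action of $H$ on the line that
covers a nontrivial action. This proves (3).

Under (2$'$), the action of $Q_1$ can be taken by rotations. Then $H$ acts nontrivially by
translations, and surjects onto $\Z$. $\hfill\square$

\medskip
\noindent{\bf Proof of Theorem A.} Let $H\le\Gamma$ be finitely generated and perfect. If it
were nontrivial, we could apply Theorem C with $K=H$, and the trivial group would act on the
circle with infinite image. So $H$ is trivial. By Proposition \ref{lift}, no factor of the
series contains a nontrivial finitely generated perfect subgroup either. For each factor, the
subgroup $R$ of Lemma \ref{radical} is therefore trivial. To conclude, note that a locally
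solvable group of finite exponent is locally finite. $\hfill\square$

\begin{cor}\label{burnside}
{\em Let $Q=F/N$ be a finitely generated group of finite exponent. If $Q$ is finite and
solvable, then $F/[N,N]$ is left-orderable. Otherwise, no extension of $Q$ with kernel in
$\mathcal S$ is left-orderable.}
\end{cor}

\noindent{\bf Proof.} The first claim follows from Theorem D. For the second, such an
extension belongs to $\mathcal S$ and has a series with $Q$ as its top factor. If it were
left-orderable, the proof of Theorem A would show that $Q$ is solvable, hence finite.
$\hfill\square$

\subsection{A proof of Theorem B}

The following lemma is Smirnov's argument \cite{smirnov}, applied twice.

\begin{lem}\label{smirnov}
{\em If $F$ is free of finite rank $d$ and $F/N$ is solvable, then $F/N''$ is bi-orderable.}
\end{lem}

\noindent{\bf Proof.} Let $F=N_0\ge\dots\ge N_{r-1}=N$ be a normal series with abelian
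factors. Put $M_0=F$ and $M_i=N_{i-1}'$ for $1\le i\le r$. Since $N_{i-1}'\subset N_i$, the
factor $M_i/M_{i+1}$ embeds into the free abelian group $N_i/N_i'$ for $0\le i<r$. In
particular, each $F/M_i$ is left-orderable.

Now consider the series $F\ge M_0'\ge\dots\ge M_r'=N''$. For the same reason,
$M_i'/M_{i+1}'$ embeds into $M_{i+1}/M_{i+1}'$. By the Magnus embedding, the latter is a
submodule of $\Z[F/M_{i+1}]^d$. A left-order on $F/M_{i+1}$ gives an invariant total order on
the natural $\Z$-basis of this module, and the sign of the leading coefficient then gives an
invariant order on the module. So every factor of the series, including $F/F'$, has an order
that is invariant under conjugation by $F$. The lexicographic order on $F/N''$ is
bi-invariant. $\hfill\square$

\medskip
There is a locally finite, non-solvable group of exponent $5$ (Bachmuth, Mochizuki and Walkup
\cite{BMW}; see \cite{razmyslov} for other primes). Hence there are finite $5$-groups
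$F_k/N_k$ of exponent $5$ whose derived lengths tend to infinity. By Lemma \ref{smirnov}, the
countable group
$$E=\bigoplus_k F_k/N_k''$$
is bi-orderable. Its fifth powers generate a metabelian subgroup, and $E'$ contains solvable
subgroups of arbitrarily large derived length.

Let $B$ be the group of functions $\Z\to E$ whose support is bounded below. Order it by the
first nontrivial value. This order is bi-invariant and is preserved by the shift $t$, so
$B\rtimes\langle t\rangle$ is bi-orderable. Enumerate $E$ as $e_1,e_2,\ldots$, and let
$\psi\in B$ take the value $e_i$ at $2^i$ and be trivial elsewhere. Our example is
$\Gamma=\langle\psi,t\rangle$.

Since $\Gamma'\subset B$, the group $\Gamma$ satisfies the stated law and belongs to
$\mathcal S$. The functions $\psi_i(n)=\psi(n+2^i)$ lie in $\Gamma$. For $i\ne j$, the supports
of $\psi_i$ and $\psi_j$ can meet only at $0$. Thus $[\psi_i,\psi_j]$ equals $[e_i,e_j]$ at $0$
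and is trivial elsewhere, and $\Gamma$ contains a copy of $E'$. The solvable subgroups of a
virtually solvable group have bounded derived length, so $\Gamma$ is not virtually solvable.
$\hfill\square$

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{adyan} S. I. Adyan. Random walks on free periodic groups. {\em Izv. Akad. Nauk SSSR
Ser. Mat.} {\bf 46} (1982).

\bibitem{BMW} S. Bachmuth, H. Y. Mochizuki, D. Walkup. A nonsolvable group of exponent 5.
{\em Bull. Amer. Math. Soc.} {\bf 76} (1970).

\bibitem{BMRT} J. Brum, N. Matte Bon, C. Rivas, M. Triestino. Solvable groups and affine
actions on the line. arXiv:2209.00091.

\bibitem{BH} R. G. Burns, V. W. D. Hale. A note on group rings of certain torsion-free groups.
{\em Canad. Math. Bull.} {\bf 15} (1972).

\bibitem{BMM} R. G. Burns, O. Macedo\'nska, Y. Medvedev. Groups satisfying semigroup laws, and
nilpotent-by-Burnside varieties. {\em J. Algebra} {\bf 195} (1997).

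\bibitem{CM} Y. de Cornulier, A. Mann. Some questions on the dynamics of residually finite
groups; published as: Some residually finite groups satisfying laws. In {\em Geometric Group
Theory}, Trends Math., Birkh\"auser (2007).

\bibitem{DNR} B. Deroin, A. Navas, C. Rivas. {\em Groups, Orders, and Dynamics.}
arXiv:1408.5805.

\bibitem{farkas} D. R. Farkas. Miscellany on Bieberbach group algebras. {\em Pacific J. Math.}
{\bf 59} (1975).

\bibitem{HH} P. Hall, G. Higman. On the $p$-length of $p$-soluble groups and reduction theorems
for Burnside's problem. {\em Proc. London Math. Soc.} {\bf 6} (1956).

\bibitem{LMR} P. Longobardi, M. Maj, A. H. Rhemtulla. Groups with no free subsemigroups.
{\em Trans. Amer. Math. Soc.} {\bf 347} (1995).

\bibitem{morris} D. Witte Morris. Amenable groups that act on the line. {\em Algebr. Geom.
Topol.} {\bf 6} (2006).

\bibitem{book} A. Navas. {\em Groups of Circle Diffeomorphisms.} Univ. of Chicago Press (2011);
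arXiv:math/0607481.

\bibitem{navas} A. Navas. Groups, orders, and laws. arXiv:1405.0912.

\bibitem{NN} B. H. Neumann, H. Neumann. Embedding theorems for groups. {\em J. London Math.
Soc.} {\bf 34} (1959).

\bibitem{razmyslov} Yu. P. Razmyslov. On Engel Lie algebras. {\em Algebra i Logika} {\bf 10}
(1971).

\bibitem{smirnov} D. M. Smirnov. On generalized soluble groups and their group rings. {\em Mat.
Sb.} {\bf 67} (1965).

\bibitem{thurston} W. P. Thurston. A generalization of the Reeb stability theorem.
{\em Topology} {\bf 13} (1974).

\bibitem{zelmanov} E. I. Zelmanov. Solution of the restricted Burnside problem for groups of odd
exponent. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 54} (1990); Solution of the restricted
Burnside problem for 2-groups. {\em Mat. Sb.} {\bf 182} (1991).

\end{thebibliography}
\end{footnotesize}

\end{document}
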